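\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\KK}{K\!K}
\newcommand{\Ks}{K_*}
\newcommand{\TK}{\underline{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}[1]{\mathbb{I}_{#1}^{\sim}}
\newcommand{\cstar}{\mbox{$C^*$}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Dp}{\ensuremath{(\mathrm{D}_p)}}
\newcommand{\gritem}[1]{\smallskip\noindent{\sl #1}$^\circ$:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

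\title[K\"unneth splittings and arbitrarily many ideals]
{K\"unneth Splittings and Classification of \cstar-Algebras with Arbitrarily many Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $AD$ algebras of real rank zero, and more generally the $AHD$ algebras of real rank zero, are classified by ordered $K$-theory with coefficients. Eilers proved that the coefficients are superfluous for $AD$ algebras with finitely many ideals. We determine exactly when they are superfluous.

An algebra in either class is determined by its scaled, ordered $\Ks$-group if and only if the ideals carrying each element of prime order satisfy a divisibility condition. We deduce that $\Ks$ classifies all such algebras with a given primitive ideal space if and only if every point of the space has a smallest neighbourhood. Over every other space that occurs, there are continuum many nonisomorphic $AD$ algebras of real rank zero with the same invariant.
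\end{abstract}
\maketitle

\section{Introduction}

Elliott's classification of the $AT$ algebras of real rank zero \cite{El} uses the invariant
\[
\Inv(A)=[\Ks(A),\Ks(A)^+,\Sigma(A)].
\]
Once the building blocks have torsion in their $K$-theory, this is no longer enough. Gong \cite{Go} found nonisomorphic $AH$ algebras of real rank zero with the same invariant, and Dadarlat and Loring \cite{DL} found such a pair among the $AD$ algebras, which are built from circles and dimension drop intervals. Eilers and Toms \cite{ET} later showed that the invariant of that pair is shared by uncountably many $AD$ algebras.

The remedy is ordered $K$-theory with coefficients. Dadarlat and Gong \cite{DG} proved that it classifies the real rank zero members of a class now called the $AHD$ algebras. These include all $AD$ algebras, and all $AH$ algebras with slow dimension growth, of real rank zero. Later work has asked which parts of the larger invariant are needed; see \cite{DE,DE2} and, most recently, \cite{ALM}.

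In the other direction, Gong \cite{Go} showed that $\Inv$ suffices for his $AH$ algebras when there are only finitely many ideals. Eilers \cite[1.1]{Ei} proved the same for $AD$ algebras, by splitting the K\"unneth sequence in a way that respects ideals, and outlined an extension to the class of \cite{DG}. The purpose of this paper is to replace finiteness by a condition which is both necessary and sufficient.

When $I$ is an ideal in one of our algebras $A$, the group $\Ks(I)$ is a subgroup of $\Ks(A)$, and these subgroups can be read off from the order. For a prime $p$, the following is therefore a condition on $\Inv(A)$.
\begin{itemize}
\item[\Dp] For each $i\in\ZZ/2$ and each $y\in K_i(A)$ of order $p$, there is an ideal $I$ with $y\in K_i(I)$ such that $K_{i+1}(I/J)$ is $p$-divisible for every ideal $J\subseteq I$ with $y\in K_i(J)$.
\end{itemize}
For $AD$ algebras $K_0$ is torsion free, so only $i=1$ matters. Our main result is:

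\begin{theorem}\label{main}
For an $AHD$ algebra $A$ of real rank zero, the following are equivalent. In \textup{(i)--(iii)}, $B$ ranges over the $AHD$ algebras of real rank zero with $\Inv(B)\simeq\Inv(A)$.
\begin{itemize}
\item[(i)] Every $B$ is isomorphic to $A$.
\item[(ii)] Every isomorphism $\Inv(A)\to\Inv(B)$ is induced by a $*$-isomorphism.
\item[(iii)] Every $B$ is ideally split \textup{(}Definition \ref{split}\textup{)}.
\item[(iv)] $A$ satisfies \Dp\ for every prime $p$.
\end{itemize}
If \Dp\ fails for $k$ primes, $1\leq k\leq\aleph_0$, then there are at least $2^k$ algebras $B$, no two of which are stably isomorphic. When $A$ is an $AD$ algebra, all of this remains true with $B$ restricted to $AD$ algebras.
\end{theorem}

This also gives the weakest hypothesis on the ideal lattice alone under which Eilers' theorem holds. A topological space is \emph{Alexandrov} if each point has a smallest open neighbourhood. The primitive ideal spaces of our algebras are exactly those of the separable $AF$ algebras (see Lemma \ref{ideals}).

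\begin{theorem}\label{spaces}
Let $X$ be the primitive ideal space of a separable $AF$ algebra. Consider any one of the following classes: $AD$ algebras, $AH$ algebras with slow dimension growth, $AHD$ algebras. Then $\Inv$ is complete for the real rank zero members $A$ of the class with $\Prim A\simeq X$ if and only if $X$ is Alexandrov. If $X$ is not Alexandrov, then continuum many such algebras, no two stably isomorphic, share the same invariant.
\end{theorem}

We shall see that $\Prim A$ is Alexandrov exactly when the ideals generated by a single projection satisfy the descending chain condition.

For sufficiency, we lift maps of $\Ks$ to $\KK$-classes on the finite stages of an inductive system, and show that \Dp\ gives the Mittag-Leffler property needed to make the lifts compatible. An induction over a finite lattice of ideals, like those in \cite{Go} and \cite{Ei}, enters here as a lemma. For necessity, we change the connecting maps without changing $\Ks$. This is the idea behind the example in \cite{DL}, which we carry out for an arbitrary algebra failing \Dp.

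\section{Invariants for $AHD$ algebras}

Let
\[
\DD{d}=\{f\in C([0,1],M_d)\mid f(0),f(1)\in\CC 1\},
\]
and let $W_d$ be the space obtained by attaching a disc to a circle by a map of degree $d\geq 2$. A \emph{basic algebra} is either $\DD{d}$ or $C(Y)$, where $Y$ is a point, $[0,1]$, $S^1$, $S^2$ or $W_d$. A \emph{block} is a nonzero algebra $C=PM_s(C_0)P$, with $C_0$ basic and $P$ a projection. We identify the $K$- and $\KK$-groups of $C$ and $C_0$ by Morita equivalence.

An \emph{$AHD$ algebra} is the limit of a sequence of finite direct sums of blocks. It is an \emph{$AD$ algebra} if the blocks can be taken to be matrix algebras over $\CC$, $C([0,1])$, $C(S^1)$ and $\DD{d}$. (The sphere $S^2$ is often left out of the list; it causes no difficulty.) By \cite[8.14]{DG}, every $AH$ algebra of real rank zero with slow dimension growth is an $AHD$ algebra.

Each basic algebra has a character $\delta$, given by evaluation at a base point, which is $0$ in the case of $\DD{d}$. It defines $\rk:K_0(C)\to\ZZ$, and we put $\widetilde{K}_*(C)=\ker(\rk)\oplus K_1(C)$. We use the following standard facts. The $K$-groups of a block are finitely generated. Nonzero projections are full and have positive rank. Projections are determined up to equivalence by their $K_0$-classes, and each class of rank $r\geq 1$ is represented in $M_{r+1}(C_0)$. In particular our limits have cancellation, and so have stable rank one when they have real rank zero.

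If $\varphi:C\to D$ is a $*$-homomorphism of blocks, decomposing $\delta\varphi$ into irreducible representations shows that $\rk\circ\varphi_*=\mu(\varphi)\rk$ for an integer $\mu(\varphi)\geq 0$. This \emph{multiplicity} is zero only when $\varphi=0$.

We write a presentation as $A=\varinjlim A_n$ with $A_n=\bigoplus_{v\in V_n}A_v$, and call the indices $v$ \emph{vertices}. For $v\in V_n$ and $w\in V_m$, $m\geq n$, let $\varphi_{w,v}:A_v\to A_w$ be the partial map and $\mu(v,w)$ its multiplicity. Multiplicities compose as matrices. We call $w$ a \emph{descendant} of $v$ if $\mu(v,w)>0$, and a \emph{successor} if moreover $m=n+1$. This defines the \emph{diagram} of the presentation.

Let $I(v)$ be the ideal of $A$ generated by the image of $A_v$. By fullness, $I(w)\subseteq I(v)$ for every descendant $w$ of $v$. Hence the ideal generated by a set of blocks is the limit of the sums of their descendants. For an ideal $I$, put
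\[
H(I)=\{v\mid I(v)\subseteq I\},\qquad I^{(n)}=\bigoplus_{v\in V_n\cap H(I)}A_v.
\]
If $y\in K_i(A)$ is represented by a compatible sequence $y_m=(y_m^v)\in K_i(A_m)$, defined for large $m$, put
\[
I_m(y)=\sum_{v\in V_m,\ y_m^v\neq 0}I(v).
\]

The total $K$-theory $\TK(A)$ is the sum of $\Ks(A)$ and all the groups $\Ks(A;\ZZ/n)$. A \emph{$\Lambda$-map} is a graded homomorphism commuting with the natural maps $\rho$ and $\beta$ of the K\"unneth sequences
\begin{equation}\label{kunneth}
0\longrightarrow K_{i+1}(A)/nK_{i+1}(A)\stackrel{\rho}{\longrightarrow}K_{i+1}(A;\ZZ/n)\stackrel{\beta}{\longrightarrow}K_i(A)[n]\longrightarrow 0,
\end{equation}
and with the change of coefficient maps $\kappa$. Elements of $\KK$ induce $\Lambda$-maps \cite{DL2}.

The next lemma is essentially known; cf.\ \cite{Br} and \cite[4.4]{DE}.

\begin{lemma}\label{ideals}
Let $A$ have real rank zero and be presented as above.
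\begin{itemize}
\item[(i)] The map $I\mapsto H(I)$ is an order isomorphism onto the sets $H$ of vertices such that a vertex lies in $H$ exactly when all its successors do. Moreover $I=\varinjlim I^{(n)}$.
\item[(ii)] For ideals $J\subseteq I$, the sequence $0\to\TK(J)\to\TK(I)\to\TK(I/J)\to 0$ is a direct limit of split exact sequences, and so is pure exact in each degree.
\item[(iii)] The ideals $I_m(y)$ decrease, and $y\in K_i(I)$ if and only if $I_m(y)\subseteq I$ for large $m$.
\end{itemize}
\end{lemma}
\begin{proof}
An ideal $I$ is generated by its projections. Each of these is equivalent to the image of a projection in some $A_n$, and by fullness that projection lies in $I^{(n)}$. Hence $I=\varinjlim I^{(n)}$, and $H(I)$ has the stated property.

Conversely, a set $H$ with this property defines an ideal $I$, the limit of the sums of its blocks. A vertex $v\notin H$ is the start of an infinite path outside $H$. The unit of $A_v$ then survives in $A/I$, so $H(I)=H$. This proves (i). Parts (ii) and (iii) follow from continuity of $K$-theory, since $J^{(n)}$ is a direct summand of $I^{(n)}$.
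\end{proof}

We regard $\TK(I)$ as a subgroup of $\TK(A)$. Since $(I+J)/I\simeq J/(I\cap J)$, part (ii) gives $\TK(I+J)=\TK(I)+\TK(J)$. By part (i), the ideal lattice of $A$, and so $\Prim A$, is that of an $AF$ algebra with the same diagram.

An element of $\TK(A)$ is \emph{positive} if its $K_0$-component is the class of a projection $e$ and the element lies in $\TK(I_e)$, where $I_e$ is the ideal generated by $e$ (\cite[4.6]{DG}; see also \cite[Section 1]{AL}). On $\Ks(A)$ this is the usual order \cite{EE}. Ideals of $A$ correspond to order ideals of $K_0(A)$ \cite{Zh}. Consequently, a graded order isomorphism $\gamma:\Ks(A)\to\Ks(B)$ determines a lattice isomorphism $I\mapsto I'$ with $\gamma\Ks(I)=\Ks(I')$.

\begin{theorem}[{Dadarlat--Gong \cite[9.1]{DG}}]\label{clas}
Let $A$ and $B$ be $AHD$ algebras of real rank zero. Every $\Lambda$-isomorphism $\TK(A)\to\TK(B)$ which maps the positive cone onto the positive cone and the scale onto the scale is induced by a $*$-isomorphism.
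\end{theorem}

We also use the universal coefficient theorem \cite{RS}. For $C$ a finite direct sum of blocks (or a separable type I algebra) and $D$ separable, it gives a natural exact sequence
\[
0\to\Ext(\Ks(C),K_{*+1}(D))\to\KK(C,D)\to\Hom(\Ks(C),\Ks(D))\to 0.
\]

\section{Ideal splittings and the divisibility condition}

Throughout this section and the next, $A$ is an $AHD$ algebra of real rank zero with a fixed presentation.

\begin{definition}\label{split}
$A$ is \emph{ideally split} if there is a $\Lambda$-map $\pi:\TK(A)\to\TK(A)$ which is the identity on $K_0(A)$, is zero on $K_1(A)$, and maps $\TK(I)$ into itself for every ideal $I$.

For a prime $p$, we call $A$ \emph{$p$-split} if, for $n=p$ and both values of $i$, the sequence \eqref{kunneth} has a splitting $\sigma$ with $\sigma(K_i(I)[p])\subseteq K_{i+1}(I;\ZZ/p)$ for every ideal $I$.
\end{definition}

A map $\pi$ as above defines splittings of all the sequences \eqref{kunneth} by
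\begin{equation}\label{sigma}
\sigma(\beta x)=\pi x\quad(i=0),\qquad \sigma(\beta x)=x-\pi x\quad(i=1).
\end{equation}
They preserve ideals and are compatible with $\kappa$. Conversely, such a family defines $\pi$ by the same formulas. So this is the notion of \cite[4.6]{Ei}, and an ideally split algebra is $p$-split for every $p$. Both notions are invariant under stable isomorphism.

When $i$ is fixed, we abbreviate $N=K_{i+1}(A)$ and $N(I)=K_{i+1}(I)$.

\begin{lemma}\label{equiv}
For $y\in K_i(A)$ and a prime $p$, the following are equivalent.
\begin{itemize}
\item[(a)] There is an ideal $I$ as in \Dp.
\item[(b)] The subgroups $N(I)+pN$ with $y\in K_i(I)$ have a smallest member.
\item[(c)] The decreasing sequence $N(I_m(y))+pN$ is eventually constant.
\end{itemize}
\end{lemma}
\begin{proof}
For $J\subseteq I$, Lemma \ref{ideals}(ii) shows that
\begin{equation}\label{pdiv}
\begin{split}
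K_{i+1}(I/J)\text{ is $p$-divisible}&\iff N(I)=N(J)+pN(I)\\
&\iff N(I)+pN=N(J)+pN.
\end{split}
\end{equation}
This gives (b)$\Rightarrow$(a). With Lemma \ref{ideals}(iii), it gives (a)$\Rightarrow$(c)$\Rightarrow$(b).
\end{proof}

The condition mentions only elements of prime order, but it controls all torsion.

\begin{lemma}\label{primary}
Suppose $A$ satisfies \Dp. If $y\in K_i(A)$ has $p$-power order and $k\geq 1$, then $N(I_m(y))+p^kN$ is eventually constant.
\end{lemma}
\begin{proof}
We first prove (b) of Lemma \ref{equiv} by induction on the order of $y$. Let $I$ give the smallest member for $py$. By purity there is $y'\in K_i(I)$ with $py'=py$. By \Dp, some ideal $J$ gives the smallest member for $y-y'$. Note that $y\in K_i(I+J)$.

Now let $y\in K_i(L)$. Then $py\in K_i(L)$, so $N(I)\subseteq N(L)+pN$. Also $y-y'\in K_i(L+I)$, so
\[
N(J)\subseteq N(L)+N(I)+pN=N(L)+pN.
\]
Thus $I+J$ gives the smallest member for $y$.

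By \eqref{pdiv}, the group $K_{i+1}(I_m(y)/I_{m'}(y))$ is $p$-divisible for all large $m\leq m'$. It is then $p^k$-divisible, which proves the claim.
\end{proof}

\begin{remark}\label{examples}\mbox{}

\gritem{1} If every element of prime order in $\Ks(A)$ is carried by a smallest ideal, then \Dp\ holds for all $p$. This covers algebras with finitely many ideals, and algebras with torsion free $\Ks$.

\gritem{2} It also covers $C(Z)\otimes A$, where $Z$ is the Cantor set and $A$ has finitely many ideals. Indeed, a class is a locally constant function $Z\to K_i(A)$, and one takes the smallest ideal in each fibre. Here the primitive ideal space is not Alexandrov when $A\neq 0$.

\gritem{3} An $AD$ algebra with $p$-divisible $K_0$ satisfies \Dp, by \eqref{pdiv}.

\gritem{4} In the example of \cite[3.3]{DL}, the group $K_1=\ZZ/p$ is carried by a decreasing sequence of ideals as in Lemma \ref{ideals}(iii). The successive quotients are nonzero and finite-dimensional, so \Dp\ fails.

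\smallskip
In particular, Theorem \ref{main} accounts for all the cases listed in \cite[3.3]{Ei}.
\end{remark}

\section{Lifting maps to total $K$-theory}

Sufficiency will follow from the next result.

\begin{proposition}\label{lift}
Suppose $A$ satisfies \Dp\ for all $p$. Let $B$ be an $AHD$ algebra of real rank zero, and let $I\mapsto I'$ be the lattice isomorphism given by a graded order isomorphism $\gamma:\Ks(A)\to\Ks(B)$. Then every graded homomorphism $\alpha:\Ks(A)\to\Ks(B)$ with $\alpha\Ks(I)\subseteq\Ks(I')$ for all $I$ extends to a $\Lambda$-map with $\alpha\TK(I)\subseteq\TK(I')$ for all $I$.
\end{proposition}

Fix $i$ and an integer $q\geq 1$. Put $\bar N=N/qN$, and let $\bar N(I)$ be the image of $N(I)$ in $\bar N$. By purity, $\bar N(I)\simeq N(I)/qN(I)$.

The ideal lattice of a \cstar-algebra is distributive. So finitely many ideals generate a finite sublattice, and a (nonzero) join-irreducible member $P$ of that sublattice lies in a sum of members only if it lies in one of them.

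\begin{lemma}\label{decomp}
Let $\mathcal L$ be a finite sublattice of the ideals of $A$, containing $0$ and $A$. There are subgroups $M_P\subseteq\bar N$, indexed by the join-irreducible $P\in\mathcal L$, such that
\[
\bar N(I)=\bigoplus_{P\subseteq I}M_P\qquad(I\in\mathcal L).
\]
\end{lemma}
\begin{proof}
For $J\subseteq I$, Lemma \ref{ideals}(ii) shows that $\bar N(J)$ is pure in $\bar N(I)$, with quotient $K_{i+1}(I/J)\otimes\ZZ/q$. A pure subgroup of bounded exponent is a direct summand \cite[27.5]{Fu}. Let $P_-$ be the largest member of $\mathcal L$ properly contained in $P$, and choose $M_P$ with $\bar N(P)=\bar N(P_-)\oplus M_P$.

We prove the formula by induction on $I$. Let $P$ be maximal among the join-irreducibles contained in $I\neq 0$, and let $J$ be the sum of the others. Then $P\not\subseteq J$, $J+P=I$ and $J\cap P=P_-$. Hence $I/J\simeq P/P_-$, so $M_P$ maps isomorphically onto $\bar N(I)/\bar N(J)$.
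\end{proof}

Let $E_m\subseteq\Ext(K_i(A_m),N)$ be the sum, over $v\in V_m$, of the images of the groups $\Ext(K_i(A_v),N(I(v)))$.

\begin{lemma}\label{ML}
Suppose $A$ satisfies \Dp\ for all $p$. For each $n$, the image of $E_m$ in $\Ext(K_i(A_n),N)$ is constant for large $m$.
\end{lemma}
\begin{proof}
The group $\Ext(K_i(A_n),N)$ is the direct sum of its finitely many primary components $\Ext(T,N)$, where $T$ is the $p$-primary torsion subgroup of $K_i(A_n)$ for some $p$. So it suffices to show that the images in $\Ext(T,N)$ stabilize. Replacing $T$ by its image at a later stage, we may assume that $T$ is a finite $p$-subgroup of $K_i(A_n)$ which injects into $K_i(A)$.

Let $q=p^k$ annihilate $T$, and put $\hat T=\Hom(T,\QQ/\ZZ)$. There is a natural isomorphism $\Ext(T,N)\simeq\hat T\otimes\bar N$. For $v\in V_m$, let $\lambda_v:T\to K_i(A_v)$ be the induced map, and let $\hat T_v\subseteq\hat T$ be the annihilator of $\ker\lambda_v$. As $\Ext(-,L)$ takes injections to surjections for every group $L$, the image of $E_m$ is
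\begin{equation}\label{image}
\sum_{v\in V_m}\hat T_v\otimes\bar N(I(v)),
\end{equation}
where each term stands for its image in $\hat T\otimes\bar N$.

By Lemma \ref{primary} and finiteness of $T$, there is $m_0$ such that $\bar N(I_m(y))$ is independent of $m\geq m_0$ for every $y\in T$. Take $m,m'\geq m_0$. Apply Lemma \ref{decomp} to the lattice generated by $0$, $A$ and the $I(v)$ with $v\in V_m\cup V_{m'}$. Then \eqref{image} equals
\[
\sum_P\hat T_m(P)\otimes M_P,\qquad\text{where}\qquad
\hat T_m(P)=\sum_{v\in V_m,\ P\subseteq I(v)}\hat T_v,
\]
and similarly for $m'$. The annihilator of $\hat T_m(P)$ in $T$ is
\[
\{y\mid\lambda_v(y)=0\text{ whenever }v\in V_m,\ P\subseteq I(v)\}=\{y\mid P\not\subseteq I_m(y)\}.
\]
If $M_P\neq 0$, then $P\subseteq I_m(y)$ is equivalent to $M_P\subseteq\bar N(I_m(y))$, and this is unchanged when $m$ is replaced by $m'$. Hence $\hat T_m(P)=\hat T_{m'}(P)$ whenever $M_P\neq 0$, and the two images agree.
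\end{proof}

\begin{proof}[Proof of \ref{lift}]
Let $S_n\subseteq\KK(A_n,B)$ consist of the classes which induce the map $\Ks(A_n)\to\Ks(A)\stackrel{\alpha}{\to}\Ks(B)$, and whose restriction to each $A_v$ comes from $\KK(A_v,I(v)')$. By the universal coefficient theorem, $S_n$ is nonempty. Since $\Ks(I(v)')\to\Ks(B)$ is injective, $S_n$ is a coset of the sum of the groups $E_n$ for $i=0,1$. Here we use $\gamma$ to identify $\Ks(I')$ with $\Ks(I)$.

Restriction maps $S_{n+1}$ into $S_n$, because $I(w)\subseteq I(v)$ for every successor $w$ of $v$. The images of the $S_m$ in $S_n$ form a decreasing sequence of cosets, which is eventually constant by Lemma \ref{ML}. The eventual images form an inverse system of nonempty sets with surjective maps. So there is a compatible sequence $\xi_n\in S_n$.

This sequence defines a $\Lambda$-map on $\TK(A)=\varinjlim\TK(A_n)$ extending $\alpha$. It maps the image of $\TK(I^{(n)})$ into $\TK(I')$, so it maps $\TK(I)$ into $\TK(I')$.
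\end{proof}

\begin{proof}[Proof of \ref{main}, sufficiency of \textup{(iv)}]
Let $\gamma:\Inv(A)\to\Inv(B)$ be an isomorphism, and apply Proposition \ref{lift} with $\alpha=\gamma$. By \eqref{kunneth} and the five lemma, the extension maps $\TK(I)$ bijectively onto $\TK(I')$ for every $I$. It is therefore an order isomorphism, and Theorem \ref{clas} gives (ii), and so (i).

Taking instead $B=A$, $\gamma=\id$ and $\alpha=\id\oplus 0$ on $K_0(A)\oplus K_1(A)$, we see that $A$ is ideally split. This gives (iii).
\end{proof}

\section{Twisting the connecting maps}

For the converse we construct algebras that are split at prescribed primes.

\begin{proposition}\label{twist}
Let $A=\varinjlim A_n$ be an $AHD$ algebra of real rank zero, and let $S$ be any set of primes for which \Dp\ fails. There is an algebra $B_S$ of real rank zero, the limit of a subsequence of the $A_n$ under new connecting maps, such that $\Inv(B_S)\simeq\Inv(A)$ and
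\[
B_S\text{ is $p$-split}\iff p\notin S.
\]
Moreover, $B_\emptyset$ is ideally split.
\end{proposition}

This finishes the proof of Theorem \ref{main}. Distinct sets $S$ give algebras which are not stably isomorphic, and $B_S$ is not ideally split when $S\neq\emptyset$. So (i), (ii) and (iii) all fail when (iv) does. If the $A_n$ are sums of $AD$ blocks, every $B_S$ is an $AD$ algebra.

We need to realize $\KK$-classes by $*$-homomorphisms while keeping real rank zero. Results of this kind go back to \cite{El,DL,DG}, and the use of point evaluations to force real rank zero is Goodearl's \cite{Gd}. We prove the versions required here, in which no bound depends on the target.

\begin{lemma}\label{bounded}
For each basic algebra $C_0$ there is an integer $b$ with the following property. Let $D_0$ be basic, and let $\xi\in\KK(C_0,D_0)$ map $\widetilde K_*(C_0)$ into $\widetilde K_*(D_0)$. Then there are a $*$-homomorphism $\theta:C_0\to M_b(D_0)$ and $g\in K_0(D_0)=\KK(\CC,D_0)$ with $\xi=[\theta]+g\circ[\delta]$.
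\end{lemma}
\begin{proof}
By split exactness, it is enough that $\theta$ and $\xi$ have the same class in $\KK(\ker\delta,D_0)$. For $\CC$ and $C([0,1])$ this group is zero.

\gritem{1} $C_0=C(S^1)$. The group is $K_1(D_0)$, and each element is represented by a unitary of $D_0$. Take $b=1$.

\gritem{2} $C_0=C(S^2)$. The class is determined by the image of the Bott element, which lies in $\ker(\rk)$. This kernel is nonzero only if $D_0=C(Y)$ with $Y=S^2$ or $W_{d}$. It is then $H^2(Y)$, and Hopf's theorem provides a suitable map $Y\to S^2$. Take $b=1$.

\gritem{3} $C_0=C(W_d)$. Restriction to the $1$-skeleton gives an exact sequence
\[
K_1(D_0)\to\KK(\ker\delta,D_0)\to K_0(D_0)[d]\to 0,
\]
in which at most one of the outer groups is nonzero. Classes from the left are realized by composing $C(W_d)\to C(S^1)$ with the maps of $1^\circ$. The group on the right is nonzero only for $D_0=C(W_{d'})$, and then $\KK(\ker\delta,D_0)=\Hom(H^2(W_d),H^2(W_{d'}))$. Every homomorphism $\pi_1(W_{d'})\to\pi_1(W_d)$ is induced by a map of spaces, and $H^2=\Ext(\pi_1,\ZZ)$ for these spaces. So all classes are realized, with $b=1$.

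\gritem{4} $C_0=\DD{d}$. Evaluation $\delta_1$ at $1$ maps $\ker\delta$ onto $\CC$ with kernel $C_0((0,1),M_d)$. This gives an exact sequence
\[
0\to K_0(D_0)/dK_0(D_0)\to\KK(\ker\delta,D_0)\to K_1(D_0)[d]\to 0.
\]
Each class from the left is realized by $f\mapsto\delta_1(f)e$, with $e\in M_{d+1}(D_0)$ a projection of rank between $1$ and $d$. The group on the right is nonzero only for $D_0=\DD{d'}$. It is then cyclic of order $r=\gcd(d,d')$, and a generator is given by the unital inclusions
\[
\DD{d}\subseteq M_{d/r}(\DD{r})\subseteq M_{d/r}(\DD{d'}).
\]
We need at most $r$ copies of this map, so $b=2d+1$ suffices.
\end{proof}

\begin{lemma}\label{realize}
Let $C$ be a block, $F\subseteq C$ a finite set of self-adjoint elements, and $\varepsilon>0$. There is an integer $R$ such that the following hold for every $*$-homomorphism $\varphi:C\to D$ into a block.
\begin{itemize}
\item[(i)] Suppose $\mu(\varphi)\geq R$, and let $\xi\in\KK(C,D)$ induce $\varphi_*$ on $\Ks$. Then there is $\psi:C\to D$ with $\psi(1)=\varphi(1)$ and $[\psi]=\xi$, such that each $\psi(h)$, $h\in F$, is within $\varepsilon$ of a self-adjoint element of $\psi(1)D\psi(1)$ with finite spectrum.
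\item[(ii)] Suppose $\varphi_*$ vanishes on $\widetilde K_*(C)$. Then there is $\psi:C\to D$ with finite-dimensional range, $\psi(1)=\varphi(1)$, $\psi_*=\varphi_*$ on $\Ks$, and class of the form $g\circ[\delta]$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $C=PM_s(C_0)P$, and let $D_0$ be the basic algebra of $D$. Suppose that $\Theta$ maps $C_0$ into matrices over $D_0$ and induces $\varphi_*$. Amplify $\Theta$ and restrict it to $C$. Then $\Theta(P)$ is equivalent to $\varphi(1)$, and conjugating by a partial isometry gives $\psi:C\to D$ with $\psi(1)=\varphi(1)$. So it is enough to construct $\Theta$.

In (ii) we may assume $\varphi\neq 0$. Then $\varphi_*[1_{C_0}]$ has positive rank, so it is the class of a projection $e$. Take $\Theta(f)=\delta(f)e$.

We turn to (i). The spectrum $Z_h$ of $h\in F$ is the union of the ranges of its ordered eigenvalue functions, so it is a finite union of compact intervals. Choose points $t_1,\dots,t_k$ of the base space so that, for each $h\in F$, the eigenvalues of the matrices $h(t_a)$ include the endpoints of these intervals and cut them into pieces of length less than $\varepsilon$. Evaluation at $t_a$ is a map $\operatorname{ev}_a:C_0\to M_d$ of class $d[\delta]$, where $d=1$ if $C_0$ is commutative. With $b$ from Lemma \ref{bounded}, put $R=b+ksbd+1$.

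Write $\xi=[\theta]+g\circ[\delta]$. Since $\rk g\geq\mu(\varphi)-b$, there is a projection $e$ of class $g-ksbd[1_{D_0}]$. The map
\[
\Theta=\theta\oplus\bigoplus_{a=1}^k(\operatorname{ev}_a\otimes 1_{M_{sb}(D_0)})\oplus\delta(\cdot)e
\]
has class $\xi$.

Fix $h\in F$, and let $\lambda_1<\dots<\lambda_l$ be the eigenvalues of the $h(t_a)$. The projection $f=\theta(P)$ lies in $M_{sb}(D_0)$. So, up to conjugation, $\Theta(h)$ is the orthogonal sum of an element with finite spectrum and
\[
\operatorname{diag}(\theta(h),\lambda_1f,\dots,\lambda_lf)\in M_{l+1}(fM_{sb}(D_0)f).
\]
The latter is the image, under functional calculus, of the function
\[
x\mapsto\operatorname{diag}(x,\lambda_1,\dots,\lambda_l)\quad\text{in }M_{l+1}(C(Z_h)).
\]
The $j$th smallest eigenvalue of this function is the point of $[\lambda_{j-1},\lambda_j]$ nearest to $x$, where $\lambda_0=-\infty$ and $\lambda_{l+1}=\infty$. It varies by less than $\varepsilon$ on each component of $Z_h$. Over an interval, an arbitrarily small self-adjoint perturbation makes all eigenvalues simple, and then the eigenprojections are continuous. Replacing the eigenvalue functions by locally constant ones gives the required approximation.
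\end{proof}

Real rank zero ensures that, far enough out, one of the two cases always applies.

\begin{lemma}\label{large}
Let $A=\varinjlim A_n$ have real rank zero, and fix $n$ and $R$. For all large $m$, and all $v\in V_n$ and $w\in V_m$, either $\mu(v,w)\geq R$ or $(\varphi_{w,v})_*$ vanishes on $\widetilde K_*(A_v)$.
\end{lemma}
\begin{proof}
By finite generation it suffices to treat one vertex $v$ and one $z\in\widetilde K_*(A_v)$. Call $w$ \emph{bad} if $\mu(v,w)<R$ and $(\varphi_{w,v})_*z\neq 0$. Each bad vertex beyond level $n$ is a successor of a bad vertex. So if there are bad vertices at arbitrarily high levels, K\"onig's lemma gives an infinite path $(w_m)$ of bad vertices.

The numbers $\mu(v,w_m)$ are nondecreasing and bounded, hence constant for large $m$. From then on $\mu(w_m,w_{m+1})=1$, and no other descendant of $v$ has $w_{m+1}$ as a successor. Let $Q_m$ be the corner of $A_{w_m}$ cut by $\varphi_{w_m,v}(1)$, and let $e\in A$ be the image of the unit of $A_v$. The $Q_m$ form a unital inductive system whose limit $Q$ is a quotient of $eAe$. Thus $Q$ has real rank zero.

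The rank maps are compatible, and give $\rk:K_0(Q)\to\ZZ$ with $\rk\geq 1$ on nonzero projections. This bounds the number of mutually orthogonal nonzero projections in $Q$, so $Q$ is finite-dimensional. Its nonzero projections are full, so it is a matrix algebra. Hence $K_1(Q)=0$ and $\rk$ is injective on $K_0(Q)$. The image of $z$ therefore vanishes in $\Ks(Q)$, and so in $\Ks(Q_m)=\Ks(A_{w_m})$ for large $m$. This is a contradiction.
\end{proof}

Blocks carry preferred splittings. Define an idempotent $\pi_C\in\KK(C,C)$ as follows: it is $1$ if $K_1(C)=0$, and it is the class of $f\mapsto\delta(f)1$ if $C_0$ is $C(S^1)$ or $\DD{d}$. It is the identity on $K_0$ and zero on $K_1$. So \eqref{sigma} defines splittings $\sigma$ for blocks and, summand by summand, for their direct sums.

Call $\xi\in\KK(C,D)$ \emph{straight} if $\pi_D\xi=\xi\pi_C$. Straight classes commute with $\sigma$. Classes of the form $g\circ[\delta]$ are straight. For any $\xi$, the class
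\[
\xi^\natural=\pi_D\xi\pi_C+(1-\pi_D)\xi(1-\pi_C)
\]
is straight and induces the same map on $\Ks$ as $\xi$.

\begin{lemma}\label{ext}
Let $C$ and $D$ be blocks, let $y\in K_i(C)$ have prime order $p$, and let $z\in K_{i+1}(D)$. There is $c\in\KK(C,D)$ of $p$-power order which vanishes on $\Ks(C)$ and satisfies $c(\sigma y)=\rho(z)$ in $K_{i+1}(D;\ZZ/p)$.
\end{lemma}
\begin{proof}
We have $K_{i+1}(-;\ZZ/p)=\KK(M,-)$ for a separable type I algebra $M$ with $K_i(M)=\ZZ/p$ and $K_{i+1}(M)=0$, and \eqref{kunneth} is the universal coefficient sequence of $M$ \cite{DL2}. As an element of $\KK(M,C)$, the class $\sigma y$ is injective on $K_i(M)$. By naturality, $c\mapsto c(\sigma y)$ is therefore a surjection
\[
\Ext(K_i(C),K_{i+1}(D))\to\Ext(\ZZ/p,K_{i+1}(D))=\rho(K_{i+1}(D)).
\]
The domain is finite, so its $p$-primary part already maps onto the target.
\end{proof}

\begin{proof}[Proof of \ref{twist}]
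For each $p\in S$, choose $y_p\in K_{i}(A)$ of order $p$ for which \Dp\ fails; here $i=i(p)$. Represent it by a compatible sequence $y_{p,m}$ with $py_{p,m}=0$, defined for $m\geq m(p)$. By Lemma \ref{equiv}, the decreasing sequence
\[
N_{p,m}=K_{i+1}(I_m(y_p))+pK_{i+1}(A)
\]
is not eventually constant. List the countably many pairs $(p,g)$ with $p\in S$ and $g\in K_{i(p)+1}(A)$, so that each occurs infinitely often. We shall deal with one pair at each step. This is the diagonal argument familiar from Gray's theorem on $\varprojlim^1$ \cite{Gr}.

\gritem{1} \emph{The construction.} We choose $1=n_1<n_2<\cdots$, maps $\psi_s:A_{n_s}\to A_{n_{s+1}}$, and elements $z_{p,s}\in K_{i(p)+1}(A_{n_{s+1}})$ for $p\in S$. The $z_{p,s}$ are zero unless specified below, and we use the same symbols for their images in $\Ks(A)$.

Fix a dense sequence in the self-adjoint part of each $A_n$. Suppose $n=n_s$ has been reached. Let $F_s\subseteq A_n$ consist of the images, under the new maps, of the first $s$ terms of the sequences for $A_{n_1},\dots,A_{n_s}$. Choose $R$ to serve in Lemma \ref{realize} for all blocks of $A_n$, the components of $F_s$, and $\varepsilon=1/s$. Choose $m>n$ so that the conclusion of Lemma \ref{large} holds from level $m$ on.

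Let $(p,g)$ be the $s$th pair. If $S=\emptyset$ or $n<m(p)$, put $n_{s+1}=m$ and $c_s=0$. Otherwise we call the step \emph{active}, and proceed as follows.

There are $m'>m$ and an element of $K_{i+1}(I_m(y_p))$ outside $N_{p,m'}$. After enlarging $m'$, this element is a sum of classes from blocks $A_w$, where $w\in V_{m'}$ is a descendant of some $u\in V_m$ with $y_{p,m}^u\neq 0$. Fix such $u$ and $w$, and a class $z\in K_{i+1}(A_w)$ whose image lies outside $N_{p,m'}$.

There is $v\in V_n$ with $(\varphi_{u,v})_*y_{p,n}^v\neq 0$. Torsion classes lie in $\widetilde K_*$, so $\mu(v,u)\geq R$, and hence $\mu(v,w)\geq R$. Put $n_{s+1}=m'$. Since $z\notin N_{p,m'}$, we can choose $z_{p,s}\in\{0,z\}$ so that
\begin{equation}\label{diag}
g+\sum_{t\leq s}z_{p,t}\notin N_{p,n_{s+1}}.
\end{equation}
By Lemma \ref{ext}, choose $c_s\in\KK(A_v,A_w)$ of $p$-power order, vanishing on $\Ks$, with $c_s(\sigma y_{p,n}^v)=\rho(z_{p,s})$.

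Active or not, we now replace each partial map $\varphi$ from level $n_s$ to level $n_{s+1}$. If $\mu(\varphi)<R$, use Lemma \ref{realize}(ii). If $\mu(\varphi)\geq R$, use Lemma \ref{realize}(i) with the class $[\varphi]^\natural$, adding $c_s$ in the case of the selected pair $v,w$. The images of the units are unchanged, so the new partial maps add up to a $*$-homomorphism $\psi_s$. Its class is $c_s$ plus a class all of whose components are straight. Let
\[
B_S=\varinjlim(A_{n_s},\psi_s).
\]

\gritem{2} \emph{The invariant.} By the choice of the $F_s$, self-adjoint elements with finite spectrum are dense in the self-adjoint part of $B_S$. So $B_S$ has real rank zero. The new maps agree with the old ones on $\Ks$. This identifies the groups $\Ks$, the cones $K_0^+$ and the scales of $A$ and $B_S$. By Lemma \ref{ideals}, it also identifies their ideal lattices and the subgroups $\Ks(I)$. Hence $\Inv(B_S)\simeq\Inv(A)$.

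\gritem{3} \emph{Primes outside $S$.} If $p\notin S$, every $c_s$ has order prime to $p$, so it vanishes on $\Ks(-;\ZZ/p)$. The mod $p$ splittings $\sigma$ of the $A_{n_s}$ thus pass to the limit. They act block by block, so the limit preserves ideals, and $B_S$ is $p$-split. If $S=\emptyset$, the classes $\pi_C$ themselves pass to the limit, and $B_S$ is ideally split.

\gritem{4} \emph{Primes in $S$.} Let $p\in S$, and suppose $B_S$ is $p$-split. Then $y_p$ has a lift $x\in K_{i+1}(B_S;\ZZ/p)$ which lies in $K_{i+1}(I;\ZZ/p)$ whenever $y_p\in K_i(I)$.

Consider those $s$ with $n_s\geq m(p)$. Let $J_s$ be the ideal of $B_S$ corresponding to $I_{n_s}(y_p)$, and let $x_s\in K_{i+1}(J_s;\ZZ/p)$ be the image of $\sigma y_{p,n_s}$. A class $c_s$ belonging to another prime acts as zero mod $p$, so the construction gives
\[
x_s=x_{s+1}+\rho(z_{p,s}).
\]
Both $x$ and $x_s$ lie in $K_{i+1}(J_s;\ZZ/p)$ and lift $y_p$. Hence $x-x_s=\rho(a_s)$ for some $a_s\in K_{i+1}(J_s)\subseteq N_{p,n_s}$. It follows that $a_{s+1}\equiv a_s+z_{p,s}$ modulo $pK_{i+1}(A)$. So there is a single $g$ with
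\[
a_{s+1}\equiv g+\sum_{t\leq s}z_{p,t}\pmod{pK_{i+1}(A)}
\]
for all these $s$. At an active step belonging to the pair $(p,g)$, this contradicts \eqref{diag}.
\end{proof}

\section{Primitive ideal spaces}

It remains to prove Theorem \ref{spaces}. Recall that the primitive ideals of a separable \cstar-algebra are exactly its prime ideals. Call an ideal \emph{principal} if it is generated by one projection.

\begin{lemma}\label{dcc}
Let $A$ be separable and of real rank zero. Then $\Prim A$ is Alexandrov if and only if the principal ideals satisfy the descending chain condition.
\end{lemma}
\begin{proof}
Assume the chain condition, and let $Q$ be primitive. Choose $I$ minimal among the principal ideals not contained in $Q$. If $J\not\subseteq Q$, then $I\cap J$ contains a projection outside $Q$, and minimality gives $I\subseteq J$. So $I$ defines the smallest neighbourhood of $Q$.

Conversely, let $\Prim A$ be Alexandrov, and let $(I_m)$ be a decreasing sequence of principal ideals. The intersection of the corresponding open sets is open, so it is the open set of $I=\bigcap I_m$. Suppose $I$ contains no $I_m$. A projection in the closed union of a chain of ideals lies in one of them. So Zorn's lemma gives an ideal $Q\supseteq I$ which is maximal among those containing no $I_m$. Any two ideals properly containing $Q$ contain a common $I_m$, so $Q$ is prime. Now $Q$ lies in the open set of every $I_m$ but not in that of $I$, a contradiction.
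\end{proof}

\begin{lemma}\label{allprimes}
Let $X$ be the primitive ideal space of a separable $AF$ algebra, and suppose $X$ is not Alexandrov. There are an $AD$ algebra and an $AH$ algebra with spectra of dimension at most two, each of real rank zero and with primitive ideal space $X$, which fail \Dp\ for every prime $p$.
\end{lemma}
\begin{proof}
Fix a presentation of the $AF$ algebra, and a primitive ideal $Q$ with no smallest neighbourhood.

Any two vertices $v,w\notin H(Q)$ have a common descendant outside $H(Q)$. Indeed, as $Q$ is prime, there is $u\in H(I(v)\cap I(w))\setminus H(Q)$. At sufficiently high levels all descendants of $u$ are descendants of both $v$ and $w$, and at each level one of them lies outside $H(Q)$.

After discarding some initial levels, we can therefore choose a path $(v_m)_{m\geq 1}$ outside $H(Q)$ which contains a descendant of every vertex outside $H(Q)$. The decreasing ideals $I(v_m)$ give a neighbourhood base at $Q$. So the set
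\[
\Delta=\{n\mid I(v_n)\neq I(v_{n+1})\}
\]
is infinite. For $n\in\Delta$, Lemma \ref{ideals}(i) gives an infinite path $\Gamma_n$ which starts at level $n+1$ and lies in $H(I(v_n))\setminus H(I(v_{n+1}))$. These paths are disjoint from each other and from $(v_m)$. Put $d_m=(m+1)!$.

We build a new system on the same diagram. Place a basic algebra at each vertex, taking $\CC$ unless another is specified below. On each edge of $(v_m)$ or of a path $\Gamma_n$, we shall prescribe a unital map of basic algebras, and add copies of $\delta$ to reach the desired multiplicity. On all other edges we use only copies of $\delta$. The matrix sizes are chosen to accommodate these maps.

The multiplicities are chosen level by level. On the edges leaving level $m$ we take them at least $m$, and so large that Lemma \ref{realize}(i) applies, with finite sets and tolerances chosen as in the proof of Proposition \ref{twist}. We then replace each partial map by the one from that lemma, with the same $\KK$-class. The limit $A$ has real rank zero, and $\Prim A\simeq X$ by Lemma \ref{ideals}(i). From now on, $I(v)$ refers to $A$.

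\gritem{1} \emph{The $AD$ algebra.} Place $\DD{d_m}$ at $v_m$, and use the maps $f\mapsto f\otimes 1$ along $(v_m)$. These are injective on $K_1$, so $K_1(A)=\QQ/\ZZ$. If $y\in K_1(A)$ has order $p$, then $I_m(y)=I(v_m)$ for large $m$.

Choose the multiplicity of an edge leaving level $m$ to be $1$ modulo $d_m$ if the edge lies on some $\Gamma_n$, and $0$ modulo $d_m$ otherwise. Then
\[
K_0(A)/pK_0(A)=\bigoplus_{n\in\Delta}\ZZ/p,
\]
with one summand for each path $\Gamma_n$. The image of $K_0(I(v_m))$ is the sum over $n\geq m$. These subgroups do not stabilize, so \Dp\ fails by Lemma \ref{equiv}.

\gritem{2} \emph{The $AH$ algebra.} Place $C(W_{d_m})$ at $v_m$, and use maps along $(v_m)$ which are injective on $K_0$. They exist by $3^\circ$ in the proof of Lemma \ref{bounded}. Place $C(S^1)$ at the vertices of the $\Gamma_n$, with identity maps along these paths.

The torsion subgroup of $K_0(A)$ is $\QQ/\ZZ$, and $I_m(y)=I(v_m)$ for large $m$ when $y\in K_0(A)$ has order $p$. Moreover $K_1(A)=\bigoplus_{n\in\Delta}\ZZ$, and $K_1(I(v_m))$ is the sum over $n\geq m$. So \Dp\ fails again.
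\end{proof}

\begin{proof}[Proof of \ref{spaces}]
Suppose $\Prim A$ is Alexandrov. For $y\in K_i(A)$, the ideals $I_m(y)$ are principal, so they stabilize by Lemma \ref{dcc}. Hence \Dp\ holds for all $p$, and Theorem \ref{main} applies.

If $X$ is not Alexandrov, apply Proposition \ref{twist} to the algebras of Lemma \ref{allprimes}, letting $S$ range over all sets of primes. The algebras $B_S$ have the same blocks, invariant and primitive ideal space as the algebra they came from. No two of them are stably isomorphic.
\end{proof}

\begin{remark}
Two finer questions are not settled here. First, when \Dp\ fails for only finitely many primes, we give only a lower bound for the number of algebras with the given invariant. Second, the twists in Proposition \ref{twist} use the blocks of an $AHD$ presentation, and may lead out of the class of $AH$ algebras when $K_1$ has torsion. So for an individual $AH$ algebra of real rank zero with slow dimension growth, condition (iv) of Theorem \ref{main} is sufficient for uniqueness among such $AH$ algebras, but we prove necessity only among $AHD$ algebras. Theorem \ref{spaces} is not affected by this.
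\end{remark}

\end{document}
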